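\documentclass[aps,prd,onecolumn,nofootinbib,11pt]{revtex4}
\usepackage{amsmath,amssymb,slashed,hyperref}
\newcommand{\Et}{\tilde E}
\newcommand{\cF}{{\cal F}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{Beam Tau-Neutrino Appearance at DUNE without a Cross-Section Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Unitarity tests based on $\nu_\tau$ appearance compare the observed rate with a model of the $\nu_\tau$--nucleus cross section. We show that, at the Deep Underground Neutrino Experiment (DUNE), the model can be replaced by reweighted $\nu_\mu$ events. One spin-weighted $\nu_\tau$ cross section equals the $\nu_\mu$ cross section at a shifted neutrino energy, for every hadronic final state and to all orders in the strong interactions. The rest of the $\tau$ spin density matrix follows from derivatives of the $\nu_\mu$ distribution, up to terms proportional to quark masses. This gives an explicit near-detector event weight that predicts the far-detector $\nu_\tau$ yield for any decay mode and any smooth selection. We also derive the optimal lower bound on the total yield when the quark-mass terms are left arbitrary. For the exposure that led to the projection $|U_{e3}|^2+|U_{\mu3}|^2+|U_{\tau3}|^2=1^{+0.05}_{-0.06}$, the error becomes $0.030$--$0.035$, provided the remaining systematic uncertainties, which we do not simulate, total $2$--$5\%$.
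\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

If there are only three neutrinos and their mixing matrix $U$ is unitary, every $\nu_\mu$ that disappears from a beam must reappear as a $\nu_e$ or a $\nu_\tau$. Most should reappear as $\nu_\tau$. This is one of the simplest predictions of the three-massive-neutrinos paradigm, and one of the least precisely verified.

De Gouv\^ea, Kelly, Stenico, and Pasquini showed that DUNE can isolate a few hundred beam $\nu_\tau$ events in seven years~\cite{dGKSP}. They described two uses for this sample. If the paradigm is assumed, it measures the $\nu_\tau$--argon cross section with a statistical error of $7\%$. If the cross section is assumed instead, it tests the paradigm, and they projected
\begin{equation}
\Sigma_3\equiv|U_{e3}|^2+|U_{\mu3}|^2+|U_{\tau3}|^2=1^{+0.05}_{-0.06}\quad(1\sigma),
\label{eq:old}
\end{equation}
a figure later adopted by the collaboration~\cite{DUNEBSM}. Subsequent work added decay modes and better selections~\cite{Ghoshal,Machado}, global fits~\cite{Ellis,Denton}, and new atmospheric measurements and forecasts~\cite{ORCA,Upgrade}. To our knowledge, all tests based on the $\nu_\tau$ rate still take the cross section from a model. The normalization uncertainty assigned to the DUNE signal is $25\%$ in Ref.~\cite{dGKSP} and $20\%$, or optimistically $10\%$, in Ref.~\cite{Ghoshal}.

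The difficulty is that the near detector sees practically no $\nu_\tau$. Moreover, the $\nu_\tau$ cross section contains two structure functions, $F_4$ and $F_5$, to which light leptons are almost blind~\cite{AJ}. They change the deep-inelastic cross section by up to $40\%$ near the kinematic boundary~\cite{Jezo}. Even the choice of the border between resonant and deep-inelastic scattering moves the $\nu_\tau/\nu_\mu$ ratio by up to $6\%$~\cite{Kozynets}. The selection efficiency depends, in addition, on the hadronic final state and on the $\tau$ polarization, which are also modeled~\cite{Hagiwara,Hernandez,Isaacson}.

Here we show that the rate, the hadronic final state, and the polarization can all be obtained from the $\nu_\mu$ sample, so that one no longer has to choose between assuming the paradigm and assuming the cross section. There are three results. Eq.~(\ref{eq:exact}) is an identity between $\nu_\tau$ and $\nu_\mu$ cross sections that has no hadronic or nuclear corrections. Eq.~(\ref{eq:K}) is an event weight that predicts the selected $\nu_\tau$ yield, exactly in the chiral limit. Eq.~(\ref{eq:lower}) is an optimal lower bound on the total yield that does not use chiral symmetry.

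Several ingredients are known. Current conservation fixes the inclusive $F_4$ and $F_5$ in terms of $F_1$ and $F_2$~\cite{LS,KR}, and positivity has been used to constrain the $\tau$ polarization~\cite{BST}. Our spin basis comes from collider physics~\cite{KS,MP}. The separation of a lepton-mass term has a counterpart in semileptonic $B$ decays~\cite{Korner}, and the $SO(2,1)$ geometry of the lepton vertex is familiar from deep-inelastic scattering~\cite{AOT}. NOMAD corrected its efficiencies by replacing measured muons with simulated $\tau$ leptons~\cite{NOMAD}. Closest in aim, Hackett \emph{et al.} fit inclusive structure functions to simulated near-detector data in order to predict the $\nu_\mu$ and $\nu_e$ channels~\cite{Hackett}. We have not found the event-level identity, the derivative formula for the density matrix, the resulting weight, or the bound in the literature.

We state these results in Sec.~\ref{sec:sample} and apply them to tests of the paradigm in Sec.~\ref{sec:physics}. In Sec.~\ref{sec:conclusion} we discuss what remains to be done. Derivations and checks are collected in the appendices.

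\section{The $\nu_\tau$ Sample from the $\nu_\mu$ Sample}
\label{sec:sample}

Consider $\nu_\ell(k)+{\rm Ar}(P)\to\ell(p)+X$, where $X$ is a completely specified hadronic state, after all reinteractions in the nucleus. We work at lowest order in $G_F$, with the same $V-A$ coupling for all flavors, and neglect QED corrections. The strong interactions then enter only through $J^\mu=\langle X|J^\mu_{\rm CC}|{\rm Ar}\rangle$, which depends on $X$ but not on the leptons. We treat $J^\mu$ as unknown. Formulas are written for neutrinos. They hold for antineutrinos with $i\to-i$ and with the spin directions reversed.

\subsection{An Exact Identity}

Let $k=En$, with $n=(1,0,0,1)$ along the beam, and define
\begin{equation}
\kappa=n\cdot p=E_p-p_z,\qquad \delta_\ell=\frac{m_\ell^2}{2\kappa},\qquad
\tilde p=p-\delta_\ell\, n,\qquad \tilde k=k-\delta_\ell\, n\equiv\Et n.
\label{eq:map}
\end{equation}
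Both $\tilde p$ and $\tilde k$ are lightlike, and $\tilde p$ has the same $\kappa$ and transverse momentum $\vec p_T$ as $p$. The momentum transfer is unchanged, $q=k-p=\tilde k-\tilde p$. Hence Eq.~(\ref{eq:map}) pairs each event with a massless-lepton event that has the same $X$, and the pairing is one-to-one.\footnote{Every $X$ is heavier than the $^{40}$Ar nucleus, so the energy transfer $\omega=E-E_p$ is positive. Then $|\vec q\,|\ge E-|\vec p\,|>\omega$, and $Q^2$ and $\Et$ are positive.} One finds
\begin{equation}
Q^2\equiv-q^2=2\Et\kappa,\qquad E=(1+r_\ell)\Et,\qquad r_\ell\equiv m_\ell^2/Q^2 .
\end{equation}

The unit vectors $t=(\tilde k+\tilde p)/Q$ and $\hat q=q/Q$ are orthogonal, with $t$ timelike. We complete them to a right-handed orthonormal frame $(t,e_1,e_2,\hat q)$ and define
\begin{equation}
a=(e_1-ie_2)\cdot J,\qquad b=t\cdot J,\qquad s=\hat q\cdot J .
\end{equation}
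We quantize the lepton spin, in the lepton rest frame, along ($\up$) or against ($\dn$) the direction of the incoming neutrino. In Appendix~\ref{app:current} we show that the spin density matrix is
\begin{equation}
d\sigma_\ell^{\lambda\lambda'}(E=\Et+\delta_\ell)=C\,\frac{Q^2}{\Et}\,\psi_\lambda\psi^*_{\lambda'}\,d\Gamma,
\qquad \psi_\up=a,\qquad \psi_\dn=\sqrt{r_\ell}\,(b+s).
\label{eq:master}
\end{equation}
Here $C$ is a flavor-independent constant, $d\Gamma=d^2p_T\,(d\kappa/\kappa)\,d\Pi_X\,\delta^4(P+q-P_X)$, and $d\Pi_X$ is the hadronic phase space.

At fixed $(\Et,\vec p_T,\kappa,X)$, the right-hand side depends on the lepton mass only through the explicit $\sqrt{r_\ell}$. The $\up$ cross section is the same for all flavors, and the $\dn$ cross section is proportional to $m_\ell^2$. Summing over the muon spin, we obtain
\begin{equation}
d\sigma_\tau^{\up\up}(E+\delta)+\frac{m_\mu^2}{m_\tau^2}\,d\sigma_\tau^{\dn\dn}(E+\delta)=d\sigma_\mu(E),
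\qquad \delta=\frac{m_\tau^2-m_\mu^2}{2\kappa},
\label{eq:exact}
\end{equation}
at equal $\vec p_T$, $\kappa$, and $X$. No property of $J^\mu$ has been used. The identity holds for quasi-elastic, multi-nucleon, resonant, and deep-inelastic scattering alike, and for any $F_4$ and $F_5$.

Let $\Phi_N(E)$ be the near-detector $\nu_\mu$ flux and $\Phi_\tau(E)$ the far-detector $\nu_\tau$ flux, each multiplied by the exposure. We assume that $\Phi_N$ does not vanish where it is needed below. The shift $E\to E+\delta$ has unit Jacobian at fixed $\kappa$, so Eq.~(\ref{eq:exact}) gives
\begin{equation}
N_\up+\frac{m_\mu^2}{m_\tau^2}N_\dn=\Big\langle\sum_i\frac{\Phi_\tau(E_i+\delta_i)}{\Phi_N(E_i)}\Big\rangle .
\label{eq:count}
\end{equation}
The sum runs over near-detector $\nu_\mu$ charged-current events and the brackets denote its expectation value. The same relation holds in any region of $(\vec p_T,\kappa,X)$. The shift $\delta_i$ is fixed by the muon momentum alone.

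The relevant $\nu_\mu$ events are plentiful. Quasi-elastic $\tau$ production at threshold on a nucleon at rest has $E=3.46$~GeV, $\kappa=0.61$~GeV, and $Q^2=1.1$~GeV$^2$. Its partner is a $0.9$~GeV $\nu_\mu$ event with a backward muon. A $5$~GeV $\nu_\tau$ event with $\kappa=0.5$~GeV has a partner at $1.9$~GeV, in the bulk of the DUNE flux.

The left-hand side of Eq.~(\ref{eq:count}) is measurable because the $\tau$ decay analyzes the spin. In $\tau\to\pi\nu$, the $\up$ and $\dn$ states give the distributions $(1\pm\cos\theta^*)/2$~\cite{Tsai}, where $\theta^*$ is the pion angle to the spin axis. This is true for both $\tau$ charges, and the interference term vanishes on integrating over the azimuth. The angle follows from $2\,n\cdot p_\pi/\kappa=1+x_\pi-(1-x_\pi)\cos\theta^*$, with $x_\pi=m_\pi^2/m_\tau^2$. The weight $g=(1+3\cos\theta^*)/2$ averages to one for $\up$ and to zero for $\dn$. If a fraction $f$ of $N$ events is $\up$, then $\langle g^2\rangle=f+1/2$, and
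\begin{equation}
\frac{\sigma(N_\up)}{N_\up}=\frac{\sqrt{f+1/2}}{f\sqrt N}.
\end{equation}
For neutrino--quark scattering $f\ge1/2$ (Appendix~\ref{app:inclusive}), and this is at most $2/\sqrt N$. The measurement does, however, use only a fraction of the decays, and it requires reconstructing $\kappa=n\cdot(P-P_X)$. It is therefore desirable to predict the whole sample.

\subsection{Arbitrary Decay Modes and Selections}

The amplitude $s$ is proportional to the divergence of the weak current, which vanishes for massless quarks. We set $s=0$ in this subsection, call the resulting yield $N_\chi$, and restore $s$ in the next. From now on $r\equiv r_\tau$.

Massless leptons measure only $\cF\equiv|a|^2$, while the $\tau$ also requires $|b|^2$ and the relative phase of $a$ and $b$. These are nonetheless contained in $\cF$. Fix $X$, and hence $q$ and $J^\mu$. The massless lepton pairs that can produce $X$ are $\tilde k=Q(t+\hat q)/2$ and $\tilde p=Q(t-\hat q)/2$, where $t$ is any future-pointing unit vector orthogonal to $q$. Such vectors form a hyperbolic plane $H$. The target has no preferred direction, so a wide-band beam samples $H$: each event can be rotated until its hadrons have a standard orientation.

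Let $\nabla_{1,2}$ be the derivatives on $H$ along $e_{1,2}$, and $\nabla^2$ the Laplacian. In Appendix~\ref{app:weight} we prove
\begin{equation}
a^*b=\tfrac12(\nabla_1+i\nabla_2)\cF,\qquad |b|^2=D\cF,\qquad D\equiv\tfrac14(\nabla^2-2).
\label{eq:laplace}
\end{equation}
The massless event distribution thus determines the entire $\tau$ density matrix, for each hadronic final state.

It is not necessary to differentiate data. Any $\nu_\tau$ selection is described by a positive $2\times2$ matrix $\epsilon(k,p,X)$, such that $\psi^\dagger\epsilon\,\psi/\psi^\dagger\psi$ is the probability that the event is accepted once the $\tau$ has decayed. This matrix depends on $\tau$ decay physics and on the detector, but not on $J^\mu$. Define the vector field $V=({\rm Re}\,\epsilon_{\up\dn},-{\rm Im}\,\epsilon_{\up\dn})$ on $H$, with the second sign reversed for antineutrinos. Suppose that $\Phi_\tau\epsilon$ is smooth and vanishes above some energy. Integration by parts then gives
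\begin{align}
N_\chi&=\Big\langle\sum_i\frac{K_i}{\Phi_N(E_i)}\Big\rangle,\nonumber\\
K&=\Phi_\tau\,\epsilon_{\up\up}
-\sqrt r\,\Et^2\,\nabla\!\cdot\!\Big(\frac{\Phi_\tau V}{\Et^2}\Big)
+r\,\Et^2\,D\Big(\frac{\Phi_\tau\,\epsilon_{\dn\dn}}{\Et^2}\Big),
\label{eq:K}
\end{align}
where $\Phi_\tau$ is evaluated at $\Et+\delta_\tau$. The weight contains no form factor, parton distribution, or nuclear model. We have displayed it for $m_\mu=0$, and the exact muon-mass correction is Eq.~(\ref{eq:muon}). Choosing $\epsilon$ to describe a bin of reconstructed energy gives the spectrum as well as the rate.

For the total yield, $\epsilon=1$, and
\begin{equation}
K=\Phi_\tau+\frac r4\Big[B\,E^2\Phi_\tau''+(1+A-4B)\,E\,\Phi_\tau'+(6B-2A-4)\,\Phi_\tau\Big].
\label{eq:Ktot}
\end{equation}
Here $E=\Et+\delta_\tau$, $A=E_\mu/\Et$, and $B=A\cos^2(\theta_\mu/2)$, in terms of the muon energy and angle. The weight can have either sign.

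The weights in Eqs.~(\ref{eq:count}) and (\ref{eq:Ktot}) depend only on the muon momentum and the neutrino energy. The flux-matching idea of PRISM~\cite{PRISM,NDCDR} then removes the need to reconstruct that energy. Suppose data are taken in fluxes $\Phi_j$, for example at several off-axis positions. For each muon momentum, choose coefficients $c_j(p)$ and $d_j(p)$ such that $|K-\sum_jc_j\Phi_j|\le\sum_jd_j\Phi_j$ at all neutrino energies above $E_\mu$. Integrating this inequality against the positive $\nu_\mu$ cross section gives
\begin{equation}
\Big|N_\chi-\Big\langle\sum_j\sum_{i\in j}c_j(p_i)\Big\rangle\Big|\le\Big\langle\sum_j\sum_{i\in j}d_j(p_i)\Big\rangle .
\label{eq:prism}
\end{equation}
Both the prediction and the bound on the flux-matching error use muon momenta only.

\subsection{Quark-Mass Corrections}
\label{sec:remainder}

Let $N_\tau$ be the true yield and $N_S$ the yield that $s$ would give by itself. Every yield is a positive quadratic form in $\psi$, so the triangle inequality gives $|\sqrt{N_\tau}-\sqrt{N_\chi}|\le\sqrt{N_S}$ for any selection. For the total yield one can do better, because $s$ interferes only with the longitudinal current. In Appendix~\ref{app:inclusive} we show that
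\begin{equation}
|N_\tau-N_\chi-N_S|\le2\sqrt{N_LN_S}\,.
\label{eq:twosided}
\end{equation}
The quantity $N_L$, defined in Eq.~(\ref{eq:NL}), is no larger than the longitudinal part of the $\dn$ contribution to $N_\chi$. Like $N_\chi$, it is determined by the massless-lepton cross section. Minimizing over $N_S$ gives
\begin{equation}
N_\tau\ge N_\chi-N_L
\label{eq:lower}
\end{equation}
for arbitrary $F_4$ and $F_5$. There is a positive hadronic tensor with the given $F_{1,2,3}$ that saturates this bound, so it cannot be improved without further hadronic input.

The actual size of $N_S$ we can only estimate. For the $\bar ud$ current, pion-pole dominance suppresses $s$ by
\begin{equation}
\eta=\frac{m_\pi^2}{Q^2+m_\pi^2},
\end{equation}
which is $0.019$ at $Q^2=1$~GeV$^2$. For quasi-elastic neutrino scattering on a free nucleon, the relative correction at this $Q^2$ is below $10^{-3}$ (Appendix~\ref{app:inclusive}). In inelastic channels, if $N_S\sim\eta^2N_L$, Eq.~(\ref{eq:twosided}) allows a shift of about $4\%$ of $N_L$. Since $N_L$ is only a part of the $\dn$ yield, we expect an effect of at most one or two percent on the total. The strange current is Cabibbo suppressed. Charm production is not protected by chiral symmetry and must be calculated~\cite{KR,Jezo}, but on a nucleon at rest it requires $E>8$~GeV. Eqs.~(\ref{eq:exact}), (\ref{eq:twosided}), and (\ref{eq:lower}) do not depend on these estimates.

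\section{Physics with the Reweighted Sample}
\label{sec:physics}

We now consider the hypotheses studied in Ref.~\cite{dGKSP}. We assume that flavor change between the source and the near detector is negligible.

\subsection{Three-Massive-Neutrinos Paradigm}

Let $\Phi^0_{e,\mu}$ be the far-detector fluxes without oscillations, and $\Phi_{e,\mu}$ those inferred from the $\nu_e$ and $\nu_\mu$ samples. Probability conservation among three flavors requires
\begin{equation}
\Phi_\tau=\Phi_\tau^{3\nu}\equiv\Phi^0_e+\Phi^0_\mu-\Phi_e-\Phi_\mu .
\end{equation}
Martinez-Soler and Minakata proposed using unitarity in this way to determine the appearance probability~\cite{MSM}. With Eq.~(\ref{eq:K}), the relation can be tested instead. Define
\begin{equation}
R=\frac{N_\tau^{\rm obs}}{N_\chi[\Phi_\tau^{3\nu}]},
\end{equation}
where the numerator is background subtracted. The paradigm predicts $R=1$, up to the corrections of Sec.~\ref{sec:remainder}, for any oscillation parameters and any matter profile. If the ratio is formed with Eq.~(\ref{eq:count}), those corrections are absent.

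\subsection{Non-Unitary Mixing Matrix}

The test in Eq.~(\ref{eq:old}) compares the leading oscillation amplitudes of the three channels. These are $4|U_{\mu3}|^2|U_{\beta3}|^2$ for the appearance of $\beta=e,\tau$, and $4|U_{\mu3}|^2(1-|U_{\mu3}|^2)$ for disappearance. Their common energy dependence cancels in $R$, so that
\begin{equation}
R=\frac{|U_{\tau3}|^2}{1-|U_{e3}|^2-|U_{\mu3}|^2},\qquad
\Sigma_3-1=\big(1-|U_{e3}|^2-|U_{\mu3}|^2\big)(R-1).
\end{equation}
For a direct comparison we use the inputs of Ref.~\cite{dGKSP}, $\sin^2\theta_{23}=0.582$ and $\sin^2\theta_{13}=0.0224$.\footnote{We take the octant of $\theta_{23}$ to be known. For the mirror solution in the first octant the coefficient is $0.54$, and all entries of Table~\ref{tab:sigma} grow by a factor $1.3$.} Linear error propagation gives
\begin{equation}
\sigma(\Sigma_3)=0.409\,\sqrt{\sigma_{\rm stat}^2+\sigma_{\rm sys}^2}\,,
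\label{eq:error}
\end{equation}
where $\sigma_{\rm stat}$ and $\sigma_{\rm sys}$ are the errors on $R$.

Table~\ref{tab:sigma} evaluates Eq.~(\ref{eq:error}) for $3.5+3.5$ years of neutrino and antineutrino running. The first row uses the $7\%$ statistical error of Ref.~\cite{dGKSP} and inherits its optimistic selection. The second row starts from the $3788$ interactions that Ref.~\cite{Ghoshal} finds in the high-energy beam. With the $65\%$ hadronic branching fraction and $30\%$ efficiency of Ref.~\cite{dGKSP}, this leaves $739$ signal events, and we assume an equal number of background events.

\begin{table}[ht]
\caption{The $1\sigma$ error on $\Sigma_3$ from Eq.~(\ref{eq:error}). The first three values of $\sigma_{\rm sys}$ are those assigned to the signal in Refs.~\cite{dGKSP,Ghoshal}. The last two are benchmarks for the reweighted prediction, $2\%$ being roughly the floor expected from theory.}
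\label{tab:sigma}
\begin{center}
\begin{tabular}{lc|ccc|cc}
\hline\hline
Beam & $\sigma_{\rm stat}$ & $\sigma_{\rm sys}=25\%$ & $20\%$ & $10\%$ & $5\%$ & $2\%$\\
\hline
CP-optimized & $7.0\%$ & $0.106$ & $0.087$ & $0.050$ & $0.035$ & $0.030$\\
High-energy & $5.2\%$ & $0.104$ & $0.084$ & $0.046$ & $0.029$ & $0.023$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

The fitted error in Eq.~(\ref{eq:old}) is smaller than a $25\%$ normalization uncertainty would give in Eq.~(\ref{eq:error}). It corresponds to $\sigma_{\rm sys}=10$--$13\%$, and we compare with this more demanding published figure. The reweighted test is then more precise whenever $\sigma_{\rm sys}<10\%$, by a factor between $1.4$ and $2$ for our benchmarks at the same exposure. The table also shows that a larger $\nu_\tau$ sample helps this test only once the normalization uncertainty has been reduced.

There is an exact statement for heavy new neutrinos that mix only with $\nu_\tau$. In the parameterization of Ref.~\cite{Escrihuela}, the mixing matrix is then ${\cal N}U$, with ${\cal N}={\rm diag}(1,1,\alpha_{33})$ and $U$ unitary. The Hamiltonian in matter is Hermitian in the mass basis, so the evolution operator $S$ is unitary. Event rates are governed by the amplitudes ${\cal N}USU^\dagger{\cal N}$. For an initial flavor $\beta=e,\mu$, it follows that $P_{\beta\tau}=\alpha_{33}^2(1-P_{\beta e}-P_{\beta\mu})$, and hence
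\begin{equation}
R=\alpha_{33}^2
\end{equation}
for any density profile. The error on $\alpha_{33}$ is about $0.04$ for the CP-optimized benchmarks. This is weaker than the bound $1-\alpha_{33}<0.027$ ($90\%$ CL) from matter effects in atmospheric $\nu_\mu$ disappearance~\cite{DeepCore}. That bound relies on the form of the matter potential in this scenario, whereas $R$ counts the $\tau$ leptons.

\subsection{Light Sterile Neutrinos and Non-standard Interactions}

With any number of light sterile states, $\Phi_\tau^{3\nu}=\Phi_\tau+\Phi_s$, where $\Phi_s$ is the total sterile flux. Since $N_\chi$ is linear and positive in the flux,
\begin{equation}
R=1-\frac{N_\chi[\Phi_s]}{N_\chi[\Phi_\tau+\Phi_s]}\le1 .
\end{equation}
The signal is always a deficit, which is the direction controlled by Eq.~(\ref{eq:lower}). A total yield below $N_\chi-N_L$, evaluated with $\Phi_\tau^{3\nu}$, cannot be explained by any hadronic or nuclear effect.

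Non-standard neutral-current interactions alter the three-flavor Hamiltonian but leave it Hermitian. They can change every oscillation probability, and the background, while $R$ remains equal to one. The ratio therefore distinguishes a loss of probability from a modified matter potential.

\section{Discussion \& Conclusions}
\label{sec:conclusion}

At fixed $\vec p_T$ and $E_p-p_z$, the lepton mass does two things in charged-current scattering: it shifts the neutrino energy, and it multiplies one spin amplitude. When the current is conserved, that amplitude is a derivative of the other one. As a result, the $\nu_\mu$ events in the DUNE near detector determine the $\nu_\tau$ signal in the far detector, including its hadronic final states and spin correlations. The unitarity test of Ref.~\cite{dGKSP} can be carried out without a model of the $\nu_\tau$ cross section.

Within the assumptions of Sec.~\ref{sec:sample}, the identity in Eq.~(\ref{eq:exact}) and the bounds in Eqs.~(\ref{eq:twosided}) and (\ref{eq:lower}) are exact, and Eq.~(\ref{eq:K}) is exact in the chiral limit. The percent-level size of the quark-mass correction is an estimate. QED corrections differ between the muon and the $\tau$ and have not been included.

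Table~\ref{tab:sigma} is a conditional projection, and we have not shown that DUNE will reach $\sigma_{\rm sys}=5\%$. The overall flux normalization cancels in the weights, but the flux shape and the far-to-near ratio do not. Neutrino--electron scattering can help constrain the shape~\cite{Marshall}. Other contributions come from the measurement of $\Phi_{e,\mu}$, the acceptance for wide-angle muons, the response to hadrons, and the neutral-current background. Weights of both signs may amplify some of these, and correcting for unseen neutrons reintroduces some modeling wherever Eq.~(\ref{eq:prism}) does not apply. A detector simulation that quantifies these effects is the natural next step.

Nothing in the derivation is specific to argon or to the $\tau$. The same relations hold for any stable, unpolarized target, and Eq.~(\ref{eq:master}) also connects the $\nu_e$ and $\nu_\mu$ cross sections that enter the search for CP violation.

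\appendix

\section{The Lepton Current}
\label{app:current}

Let $\chi_{L,R}$ be massless spinors of momentum $k$ and definite chirality, so that $\chi_L$ describes the incoming neutrino. They obey $\slashed n\chi_{L,R}=0$, $\bar\chi_L\gamma^\mu\chi_L=\bar\chi_R\gamma^\mu\chi_R=2k^\mu$, and $\bar\chi_R\gamma^\mu\chi_L=0$, and all their scalar bilinears vanish. Following Ref.~\cite{KS}, take
\begin{equation}
u_\up=\frac{(\slashed p+m_\ell)\chi_R}{\sqrt{2k\cdot p}},\qquad
u_\dn=\frac{(\slashed p+m_\ell)\chi_L}{\sqrt{2k\cdot p}} .
\end{equation}
These solve the Dirac equation and satisfy $\bar u_\lambda u_{\lambda'}=2m_\ell\delta_{\lambda\lambda'}$. In the lepton rest frame $\slashed p+m_\ell$ commutes with rotations, so their spins point along and against $\vec k$, as required.

The currents are $j^\mu_\lambda=\bar u_\lambda\gamma^\mu\chi_L$, and $2k\cdot p=2k\cdot\tilde p=(1+r_\ell)Q^2$. For $\dn$, chirality leaves only the mass term. Using $k=(1+r_\ell)\,Q\,(t+\hat q)/2$,
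\begin{equation}
j_\dn^\mu=\frac{2m_\ell k^\mu}{\sqrt{2k\cdot p}}=Q\sqrt{1+r_\ell}\,\sqrt{r_\ell}\,(t+\hat q)^\mu .
\end{equation}
For $\up$, only the $\slashed p$ term survives, and $p$ may be replaced by $\tilde p$ because $\bar\chi_R\slashed n=0$. Now $\slashed{\tilde p}\chi_R/\sqrt{2k\cdot\tilde p}$ is a normalized left-handed massless spinor $u_L(\tilde p)$, and $\chi_L=\sqrt{1+r_\ell}\,u_L(\tilde k)$. In the rest frame of $t$, the momenta are $\tilde k,\tilde p=(Q/2)(1,0,0,\pm1)$, and the two-component spinors are $\sqrt Q\,(0,1)^T$ and $\sqrt Q\,(1,0)^T$. Their matrix element of $\bar\sigma^\mu=(1,-\vec\sigma)$ is $-Q(0,1,-i,0)$. Absorbing a phase into $u_\up$,
\begin{equation}
j_\up^\mu=Q\sqrt{1+r_\ell}\,(e_1-ie_2)^\mu .
\end{equation}

Thus $j_\lambda\cdot J=Q\sqrt{1+r_\ell}\,\psi_\lambda$. The flux factor is proportional to $1/E$, and $(1+r_\ell)/E=1/\Et$. The lepton phase space is $d^3p/E_p=d^2p_T\,d\kappa/\kappa$ for any mass. Together these give Eq.~(\ref{eq:master}).

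\section{More on the Event Weight}
\label{app:weight}

To prove Eq.~(\ref{eq:laplace}), write $x_j=e_j\cdot J$, so that $a=x_1-ix_2$. Rotating $e_1$ and $e_2$ changes $a$ by a phase, so $\cF$ is a function on $H$. The geodesic that leaves $t$ along $e_1$ is $t\cosh\zeta+e_1\sinh\zeta$. Along it, $e_1$ is transported to $e_1\cosh\zeta+t\sinh\zeta$, while $e_2$ is unchanged. The same holds with $1\leftrightarrow2$. On these two geodesics, respectively,
\begin{equation}
a(\zeta)=x_1\cosh\zeta+b\sinh\zeta-ix_2,\qquad
a(\zeta)=x_1-i(x_2\cosh\zeta+b\sinh\zeta).
\end{equation}
The first derivatives of $|a|^2$ at $\zeta=0$ are $\nabla_1\cF=2\,{\rm Re}(a^*b)$ and $\nabla_2\cF=2\,{\rm Im}(a^*b)$. The second derivatives are $2|b|^2+2\,{\rm Re}(a^*x_1)$ and $2|b|^2+2\,{\rm Re}(-ia^*x_2)$. Their sum is $\nabla^2\cF=4|b|^2+2\cF$, which proves Eq.~(\ref{eq:laplace}).

Next we identify the measure. The target is unpolarized, so a yield is unchanged if the beam and the detector are rotated together. Averaging over rotations makes $\epsilon$ rotationally invariant and replaces $d\Et/\Et$ by $(d^3\tilde k/\Et)/(4\pi\Et^2)$. At fixed $X$, the lepton measure is then $\Et^{-2}$ times
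\begin{equation}
\frac{d^3\tilde k}{\tilde k^0}\,\frac{d^3\tilde p}{\tilde p^0}\,\delta^4(\tilde k-\tilde p-q),\qquad q=P_X-P .
\end{equation}
This is invariant under the Lorentz transformations that fix $q$. These act transitively on $H$, so it is proportional to the area element $dH$. There is therefore a flavor-independent measure $d\mu(X)$ for which
\begin{equation}
N_\tau=\int d\mu\int\frac{dH}{\Et^2}\,\Phi_\tau\,\psi^\dagger\epsilon\,\psi,\qquad
\Big\langle\sum_i\frac{K_i}{\Phi_N(E_i)}\Big\rangle=\int d\mu\int\frac{dH}{\Et^2}\,K\,\cF_\mu ,
\label{eq:measure}
\end{equation}
where $K$ is any weight and $\cF_\mu=|a|^2+r_\mu|b+s|^2$. For $s=0$, Eq.~(\ref{eq:laplace}) gives
\begin{equation}
\psi^\dagger\epsilon\,\psi=\epsilon_{\up\up}\,\cF+\sqrt r\;V\!\cdot\!\nabla\cF+r\,\epsilon_{\dn\dn}\,D\cF .
\end{equation}
The ratio $r$ is constant on $H$, and the part of $H$ below a given energy is compact. We can therefore integrate by parts without boundary terms. For $m_\mu=0$ we have $\cF_\mu=\cF$, and the result is Eq.~(\ref{eq:K}).

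For Eq.~(\ref{eq:Ktot}), let $e_0\in H$ be the unit vector along the part of $P$ orthogonal to $q$. Then $c\equiv t\cdot e_0=(2\Et-\omega)/|\vec q\,|\ge1$. On functions of $c$ alone,
\begin{equation}
\nabla^2=\partial_c\,(c^2-1)\,\partial_c=\partial_{\Et}\,h\,\partial_{\Et},\qquad
h=\Et(\Et-\omega)-\frac{Q^2}{4}.
\end{equation}
Here $h=B\Et^2$ and $h'=2\Et-\omega=(1+A)\Et$. At fixed $q$ we also have $\Et\partial_{\Et}=E\partial_E$. Applying $\Et^2D$ to $\Phi_\tau/\Et^2$ gives Eq.~(\ref{eq:Ktot}).

Finally, we restore the muon mass, for which $\cF_\mu=(1+r_\mu D)\cF$ when $s=0$. Write $\cF=|b|^2-Z+\Lambda$. The invariant $Z=|b|^2-|x_1|^2-|x_2|^2$ is constant on $H$, so $DZ=-Z/2$. The term $\Lambda=i(x_1x_2^*-x_2x_1^*)\propto\varepsilon^{\alpha\beta\gamma\delta}t_\alpha\hat q_\beta J_\gamma J^*_\delta$ is linear in $t$, so $\nabla^2\Lambda=2\Lambda$ and $D\Lambda=0$. With $|b|^2=D\cF$, this implies $(D^2-D)\cF=-Z/2$, and so $D(D-1)(2D+1)\cF=0$. The only eigenvalues of $D$ that occur are $0$, $1$, and $-1/2$. Checking each in turn shows that
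\begin{equation}
\cF=T\cF_\mu,\qquad T=1-r_\mu\,\frac{(1+r_\mu/2)D-r_\mu D^2}{(1+r_\mu)(1-r_\mu/2)} .
\label{eq:muon}
\end{equation}
The exact weight is obtained by replacing $K$ with $\Et^2\,T(K/\Et^2)$. The pole at $r_\mu=2$ is not reached for $E\le20$~GeV. Indeed, $c\ge1$ implies $\Et\ge Q/2$, so that $Q>m_\tau^2/(2E)>m_\mu/\sqrt2$.

\section{The Inclusive Rate}
\label{app:inclusive}

Write $t=c\,e_0+\sqrt{c^2-1}\,e_x$, and choose $e_1=\sqrt{c^2-1}\,e_0+c\,e_x$ and $e_2=e_y$, where $e_{x,y}$ are spatial unit vectors perpendicular to $\vec q$. With $J_0=e_0\cdot J$ and $J_\pm=(e_x\mp ie_y)\cdot J/\sqrt2$,
\begin{equation}
a=\sqrt{c^2-1}\,J_0+\frac{(c+1)J_++(c-1)J_-}{\sqrt2},\qquad
b=c\,J_0+\sqrt{c^2-1}\,\frac{J_++J_-}{\sqrt2}.
\end{equation}
Sum over $X$ at fixed $q$. Symmetry under rotations about $\vec q$ removes all interference terms except the one between $J_0$ and $s$. Denote the sums of $|J_0|^2$, $|J_\pm|^2$, $|s|^2$, and ${\rm Re}(J_0s^*)$ by $W_0$, $W_\pm$, $W_s$, and $W_{0s}$, absorbing a common positive factor. Eq.~(\ref{eq:measure}) becomes
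\begin{align}
N_\tau&=\int dQ^2d\omega\int\frac{d\Et}{\Et^2}\,\Phi_\tau
\Big\{\bar\cF+r\Big[\tfrac12(c^2-1)(W_++W_-)+c^2W_0+2cW_{0s}+W_s\Big]\Big\},\\
\bar\cF&=(c^2-1)W_0+\tfrac12(c+1)^2W_++\tfrac12(c-1)^2W_- .
\end{align}
The massless cross section is $\bar\cF/\Et^2$, and the three coefficients of the quadratic $\bar\cF(c)$ fix $W_0$ and $W_\pm$. At each $(Q^2,\omega)$, let $w=\int d\Et\,\Phi_\tau/\Et^2$, and let $\bar c$ be the mean of $c$ with this weight. Define
\begin{equation}
N_L=\int dQ^2d\omega\;r\,w\,\bar c^{\,2}\,W_0,\qquad N_S=\int dQ^2d\omega\;r\,w\,W_s .
\label{eq:NL}
\end{equation}
Then $N_\tau-N_\chi-N_S=2\int dQ^2d\omega\,r\,w\,\bar c\,W_{0s}$. Positivity requires $W_{0s}^2\le W_0W_s$, and the Cauchy--Schwarz inequality gives Eq.~(\ref{eq:twosided}). It follows that $N_\tau\ge N_\chi-N_L+(\sqrt{N_L}-\sqrt{N_S})^2$, which implies Eq.~(\ref{eq:lower}). The choice $s=-\bar c\,J_0$ leaves $\bar\cF$ unchanged and gives equality.

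As a check, we compare with the standard unpolarized cross section for a target of mass $M$, in the conventions of Ref.~\cite{BST}. It has the form $d\sigma\propto{\cal R}\,d^3p/E_p$, with
\begin{equation}
{\cal R}=\Big(2W_1+\frac{m_\tau^2}{M^2}W_4\Big)\kappa+W_2(E_p+p_z)
\pm\frac{W_3}{M}\big[\kappa(E+E_p)-m_\tau^2\big]-\frac{m_\tau^2}{M}W_5 .
\end{equation}
Substituting $E_p+p_z=(p_T^2+m_\tau^2)/\kappa$ and $\kappa=Q^2/(2\Et)$,
\begin{equation}
\Et\,{\cal R}=\Big[Q^2W_1+2hW_2\pm\frac{Q^2h'}{2M}W_3\Big]
+r\Big[2\Et^2W_2+\frac{Q^4}{2M^2}W_4-\frac{Q^2\Et}{M}W_5\Big].
\end{equation}
The first bracket is the massless expression at energy $\Et$, as Eq.~(\ref{eq:master}) requires. For a conserved current, $W_5=2M\omega W_2/Q^2$ and $W_4=M^2(\omega^2W_2-Q^2W_1)/Q^4$, and the second bracket becomes $(h'^2W_2-Q^2W_1)/2$. Since $D1=-1/2$, $Dh'=0$, and $Dh=h'^2/4$, this is $D$ acting on the first bracket, in agreement with Eq.~(\ref{eq:laplace}).

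Two examples were quoted in the text. For scattering on a massless quark at squared center-of-mass energy $y\,m_\tau^2$, one has $d\sigma/dQ^2\propto1-1/y$ for $0\le Q^2\le(y-1)m_\tau^2$. By Eq.~(\ref{eq:master}), the $\up$ part is $Q^2/(Q^2+m_\tau^2)$ in the same normalization. Integrating,
\begin{equation}
f=\frac{1-\ln y/(y-1)}{1-1/y}\ge\frac12,
\end{equation}
where the inequality is equivalent to $2\ln y\le y-1/y$, which holds for $y\ge1$.

For quasi-elastic neutrino scattering on a free nucleon, with first-class currents and the pion-pole form of the pseudoscalar form factor~\cite{LS}, one has $W_{0s}=0$ and
\begin{equation}
W_0:W_s:W_\pm=G_E^2:\eta^2F_A^2:\big(\sqrt{1+\xi}\,F_A\pm\sqrt\xi\,G_M\big)^2,\qquad \xi=\frac{Q^2}{4M^2},
\end{equation}
where $G_{E,M}$ are the isovector Sachs form factors and $F_A,G_M>0$. In these units $\bar\cF\ge2W_+\ge2F_A^2$. The relative correction from $s$ is therefore at most $r\eta^2/2$, which is $6\times10^{-4}$ at $Q^2=1$~GeV$^2$.

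\begin{thebibliography}{99}
\bibitem{dGKSP} A.~de Gouv\^ea, K.~J.~Kelly, G.~V.~Stenico, and P.~Pasquini, Phys.\ Rev.\ D {\bf 100}, 016004 (2019), arXiv:1904.07265.
\bibitem{DUNEBSM} DUNE Collaboration, arXiv:2008.12769.
\bibitem{Ghoshal} A.~Ghoshal, A.~Giarnetti, and D.~Meloni, arXiv:1906.06212.
\bibitem{Machado} P.~Machado, H.~Schulz, and J.~Turner, arXiv:2007.00015.
\bibitem{Ellis} S.~A.~R.~Ellis, K.~J.~Kelly, and S.~W.~Li, arXiv:2008.01088.
\bibitem{Denton} P.~B.~Denton and J.~Gehrlein, arXiv:2109.14575.
\bibitem{ORCA} KM3NeT Collaboration, arXiv:2502.01443.
\bibitem{Upgrade} IceCube Collaboration, arXiv:2509.13066.
\bibitem{AJ} C.~H.~Albright and C.~Jarlskog, Nucl.\ Phys.\ B {\bf 84}, 467 (1975).
\bibitem{Jezo} T.~Je\v zo, M.~Klasen, P.~Risse, I.~Schienbein, and E.~Spezzano, arXiv:2611.13618.
\bibitem{Kozynets} T.~Kozynets, T.~Stuttard, and D.~J.~Koskinen, arXiv:2409.01258.
\bibitem{Hagiwara} K.~Hagiwara, K.~Mawatari, and H.~Yokoya, Nucl.\ Phys.\ B {\bf 668}, 364 (2003).
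\bibitem{Hernandez} E.~Hern\'andez, J.~Nieves, F.~S\'anchez, and J.~E.~Sobczyk, arXiv:2202.07539.
\bibitem{Isaacson} J.~Isaacson, S.~H\"oche, F.~Siegert, and S.~Wang, arXiv:2303.08104.
\bibitem{LS} C.~H.~Llewellyn Smith, Phys.\ Rept.\ {\bf 3}, 261 (1972).
\bibitem{KR} S.~Kretzer and M.~H.~Reno, Phys.\ Rev.\ D {\bf 66}, 113007 (2002).
\bibitem{BST} C.~Bourrely, J.~Soffer, and O.~V.~Teryaev, arXiv:hep-ph/0403176.
\bibitem{KS} R.~Kleiss and W.~J.~Stirling, Nucl.\ Phys.\ B {\bf 262}, 235 (1985).
\bibitem{MP} G.~Mahlon and S.~Parke, Phys.\ Rev.\ D {\bf 53}, 4886 (1996).
\bibitem{Korner} J.~G.~K\"orner and G.~A.~Schuler, Z.\ Phys.\ C {\bf 46}, 93 (1990).
\bibitem{AOT} M.~A.~G.~Aivazis, F.~I.~Olness, and W.-K.~Tung, Phys.\ Rev.\ D {\bf 50}, 3085 (1994).
\bibitem{NOMAD} NOMAD Collaboration, Nucl.\ Phys.\ B {\bf 611}, 3 (2001).
\bibitem{Hackett} D.~C.~Hackett, J.~Isaacson, S.~W.~Li, K.~Tame-Narvaez, and M.~L.~Wagman, arXiv:2610.30338.
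\bibitem{Tsai} Y.-S.~Tsai, Phys.\ Rev.\ D {\bf 4}, 2821 (1971).
\bibitem{PRISM} nuPRISM Collaboration, arXiv:1412.3086.
\bibitem{NDCDR} DUNE Collaboration, Instruments {\bf 5}, 31 (2021), arXiv:2103.13910.
\bibitem{MSM} I.~Martinez-Soler and H.~Minakata, arXiv:2109.06933.
\bibitem{Escrihuela} F.~J.~Escrihuela, D.~V.~Forero, O.~G.~Miranda, M.~T\'ortola, and J.~W.~F.~Valle, Phys.\ Rev.\ D {\bf 92}, 053009 (2015).
\bibitem{DeepCore} S.~Chattopadhyay, A.~Kumar, and S.~K.~Agarwalla, arXiv:2607.02355.
\bibitem{Marshall} C.~M.~Marshall, K.~S.~McFarland, and C.~Wilkinson, Phys.\ Rev.\ D {\bf 101}, 032002 (2020).
\end{thebibliography}

\end{document}
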